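\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,mathtools,mathrsfs,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\sg}[1]{^{\langle #1\rangle}}
\newcommand{\av}[1]{\bigl\langle #1\bigr\rangle}
\newcommand{\dH}{d_{\mathbb H}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Dist}{Dist}

\title[Ground states, stability and Sobolev terms]
{Sharp fractional Hardy--Maz'ya remainders for all powers:
ground states, stability and Sobolev terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $d\geq2$, $0<s<1$, $p>1$, and $\tau>0$, consider the half-space deficit
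\[
 \mathcal Q[u]=[u]_{W^{s,p}(\R^d_+)}^p
 -\mathcal D_d\int_{\R^d_+}\frac{|u|^p}{x_d^{sp}}\,dx
 -\Lambda_d\int_{\R^d_+}
 \frac{x_d^{\tau-sp}|u|^p}{(x_{d-1}^2+x_d^2)^{\tau/2}}\,dx,
\]
in which both constants are sharp. Deng and Yang reduced $\Lambda_d$ to an
angular infimum and analysed $\mathcal Q$ for $p=2$. We treat every $p>1$.
The angular infimum has a unique normalized positive minimizer, and this
minimizer is comparable to $(\sin\theta)^{s-1/p}$. It gives an exact
ground-state representation, non-attainment in all dimensions, and a planar
stability estimate of optimal order. We then show that, for $d\geq3$ and
$sp<d$, the deficit $\mathcal Q$ still controls the critical Sobolev norm.
For $d=2$ it is critical, and we find the optimal exponent in the inequality
that replaces the Sobolev bound. The boundary estimate and the last two
results are new also for $p=2$.
\end{abstract}

\maketitle

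\section{Introduction}

Fix $d\geq2$, $0<s<1$, $1<p<\infty$, and $\tau>0$. We write the points of
$\R^d_+=\{x_d>0\}$ as $x=(z,X)$, where $z\in\R^{d-2}$ and
$X=(x_{d-1},x_d)=r(\cos\theta,\sin\theta)$. All functions are real-valued.
We use the notation
\[
 u_x=u(x),\qquad \delta u=u_x-u_y,\qquad
 a\sg\gamma=|a|^\gamma\operatorname{sgn}a,\qquad
 d\kappa=\frac{dx\,dy}{|x-y|^{d+sp}}.
\]
Integrals against $d\kappa$ extend over $\R^d_+\times\R^d_+$ unless another
set is shown. Put
\[
 \mathcal H[u]=\iint|\delta u|^p\,d\kappa
 -\mathcal D_d\int_{\R^d_+}\frac{|u|^p}{x_d^{sp}}\,dx,\qquad
 \mathcal R[u]=\int_{\R^d_+}(\sin\theta)^\tau\frac{|u|^p}{x_d^{sp}}\,dx,
\]
where
\begin{equation}\label{eq:hardy-constant}
 \mathcal D_d=\frac{2\pi^{(d-1)/2}\Gamma((1+sp)/2)}{\Gamma((d+sp)/2)}
 \int_0^1\frac{|1-t^{(sp-1)/p}|^p}{(1-t)^{1+sp}}\,dt
\end{equation}
is the sharp Hardy constant of Bogdan and Dyda \cite{BD} and of Frank and
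Seiringer \cite{FSHalf}. The subject of this paper is the sharp deficit
\[
 \mathcal Q[u]=\mathcal H[u]-\Lambda_d\mathcal R[u],\qquad
 \Lambda_d=\inf_{u\in C_c^\infty(\R^d_+)\setminus\{0\}}
 \frac{\mathcal H[u]}{\mathcal R[u]}.
\]

For the gradient energy, remainders of the form $\mathcal R$ were studied by
Maz'ya \cite{Mazya}, Tidblom \cite{Tidblom}, and Maz'ya and Shaposhnikova
\cite{MS}. In the fractional case, Kijaczko and Szczukiewicz
\cite[Theorem~1]{KS} proved that $\Lambda_d>0$ for $\tau$ in an explicit
interval $(0,\tau_*)$. Since $\mathcal R$ decreases in $\tau$, this holds
for all $\tau>0$.

The closest work is that of Deng and Yang \cite{DY}. For a function $\psi$
on $(0,\pi)$ and $d=2$, put
\[
 \begin{split}
 \|\psi\|_*^p&=\int_0^\pi(\sin\theta)^{\tau-sp}|\psi|^p\,d\theta,\\
 \mathcal B[\psi]&=\iint_{\{1<|x|<e\}}|\delta(r^{s-2/p}\psi)|^p\,d\kappa
 -\mathcal D_2\int_0^\pi(\sin\theta)^{-sp}|\psi|^p\,d\theta.
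 \end{split}
\]
They proved for every $p>1$ that \cite[Theorems~1.1 and~2.2]{DY}
\begin{gather}
 \Lambda_d=A_d\Lambda_2,\qquad \mathcal D_d=A_d\mathcal D_2,\qquad
 A_d=\int_{\R^{d-2}}\frac{dz}{(1+|z|^2)^{(d+sp)/2}},\label{eq:DY-dimension}\\
 \Lambda_2=\inf\{\mathcal B[\psi]:\psi\in C_c^\infty(0,\pi),\
 \|\psi\|_*=1\},\label{eq:DY-angular}
\end{gather}
with $A_2=1$. For $p=2$ they went on to obtain an angular minimizer, a
ground-state representation of $\mathcal Q$, non-attainment, and stability.
Their proofs use the Mellin transform and linear spectral theory. For
$p\neq2$ they left the attainment of \eqref{eq:DY-angular} open. Their
nonlinear coercivity estimate \cite[Appendix~C]{DY} requires $p\geq2$ and a
coefficient strictly below $\Lambda_d$.

Our first result removes the restriction $p=2$. It also determines the
boundary behavior of the ground state, which \cite{DY} does not do for any
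$p$.

\begin{theorem}[Ground state and non-attainment]\label{thm:A}
Let $d\geq2$, $0<s<1$, $p>1$, and $\tau>0$. There is a function $\phi$ on
$(0,\pi)$, independent of $d$, with $\|\phi\|_*=1$ and the following
properties.
\begin{enumerate}
\item For some $C\geq1$ and almost every $\theta$,
\[
 C^{-1}(\sin\theta)^{s-1/p}\leq\phi(\theta)\leq C(\sin\theta)^{s-1/p}.
\]
\item Every minimizing sequence $\psi_n$ in \eqref{eq:DY-angular} satisfies
$\min_\pm\|\psi_n\pm\phi\|_*\to0$.
\item The function $U=r^{s-2/p}\phi(\theta)$ satisfies
\begin{equation}\label{eq:full-equation}
 \iint(\delta U)\sg{p-1}\delta\varphi\,d\kappa
 =\int_{\R^d_+}\frac{\mathcal D_d+\Lambda_d(\sin\theta)^\tau}{x_d^{sp}}
 \,U^{p-1}\varphi\,dx
\end{equation}
for $\varphi\in C_c^\infty(\R^d_+)$. If $u\in C_c^\infty(\R^d_+)$ and
$v=u/U$, then
\begin{equation}\label{eq:sharp-representation}
 \begin{split}
 \mathcal Q[u]&=\iint\bigl\{|\delta u|^p
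 -(\delta U)\sg{p-1}\delta(U|v|^p)\bigr\}\,d\kappa\\
 &\asymp\iint U_xU_y|\delta v|^2
 \Bigl(\sqrt{U_xU_y}\,|\delta v|+(|v_x|+|v_y|)|\delta U|\Bigr)^{p-2}d\kappa.
 \end{split}
\end{equation}
The comparison constants depend only on $p$, and the last integrand is
zero where $\delta v=0$.
\item If $u_n\in C_c^\infty(\R^d_+)$, $\mathcal R[u_n]=1$,
$\mathcal Q[u_n]\to0$, and $u_n\to u$ almost everywhere, then $u=0$.
\end{enumerate}
\end{theorem}

Extend $\mathcal B$ and $\mathcal H$ by their lower semicontinuous envelopes
with respect to the norms $\|\cdot\|_*$ and $\mathcal R^{1/p}$. For $p=2$
these are the closed forms of \cite{DY}. Part~(2) says that the angular
infimum is then attained exactly at $\pm\phi$. Part~(4) says that the
half-space infimum is never attained.

We turn to stability in the half-plane. Let
$d\mu=(\sin\theta)^{\tau-sp}\phi^p\,d\theta$, which is a probability
measure. With $t=\log r$, put
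\[
 g(t,\theta)=(u/U)\sg{p/2},\qquad a(t)=\int g(t,\cdot)\,d\mu,
\]
so that $\mathcal R[u]=\iint g^2\,d\mu\,dt$. Using the unitary Fourier
transform, define
\begin{equation}\label{eq:distance}
 \Dist(u)^2=\iint|g-a|^2\,d\mu\,dt
 +\int_\R\min\{\xi^2,1\}|\widehat a(\xi)|^2\,d\xi.
\end{equation}
For $p=2$ this is exactly the distance in \cite[Theorem~1.3]{DY}.

\begin{theorem}[Stability for general powers]\label{thm:B}
Let $d=2$, $0<s<1$, $p>1$, and $\tau>0$. There is $c>0$ such that
\begin{equation}\label{eq:stability}
 \mathcal Q[u]\geq c\Dist(u)^2,\qquad u\in C_c^\infty(\R^2_+).
\end{equation}
The inequality fails if $\xi^2$ in \eqref{eq:distance} is replaced by
$|\xi|^\alpha$ with $0<\alpha<2$. On $\{\mathcal R[u]=1\}$, it also fails if
$\Dist(u)^2$ is replaced by $\Dist(u)^\alpha$ with $0<\alpha<2$.
\end{theorem}

Our last theorem concerns Sobolev remainders. For
\begin{equation}\label{eq:q-range}
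 p<q<\infty,\qquad q(d-sp)\leq dp,
\end{equation}
put
\[
 \|u\|_{(q)}=\left(\int_{\R^d_+}x_d^{q(d-sp)/p-d}|u|^q\,dx\right)^{1/q}.
\]
If $sp<d$ and $q=dp/(d-sp)$, this is the unweighted critical Sobolev norm.
The fractional Hardy--Sobolev--Maz'ya inequality states that
$\mathcal H[u]\geq c\|u\|_{(q)}^p$. It is due to Sloane \cite{Sloane}, Dyda
and Frank \cite{DF}, Dyda, Lehrb\"ack, and V\"ah\"akangas \cite{DLV}, and,
for $p<2$, Dyda and Kijaczko \cite{DK}; see \cite{BKS} for a recent account.
A convex combination with $\mathcal H\geq\Lambda_d\mathcal R$ gives both
remainders at once, but the Sobolev coefficient then tends to zero as the
coefficient of $\mathcal R$ approaches $\Lambda_d$. Whether this loss is
real depends only on the dimension.

\begin{theorem}[Sobolev remainder at the sharp level]\label{thm:C}
Let $0<s<1$, $p>1$, and $\tau>0$, and let $q$ satisfy \eqref{eq:q-range}.
\begin{enumerate}
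\item If $d\geq3$, there is $c>0$ such that
\begin{equation}\label{eq:sobolev}
 \mathcal H[u]\geq\Lambda_d\mathcal R[u]+c\|u\|_{(q)}^p,
 \qquad u\in C_c^\infty(\R^d_+).
\end{equation}
This is false for $q=p$ and for $q(d-sp)>dp$.
\item If $d=2$, there is $c>0$ such that
\begin{equation}\label{eq:planar-sobolev}
 \mathcal Q[u]^\vartheta\,\mathcal H[u]^{1-\vartheta}\geq c\|u\|_{(q)}^p,
 \qquad\vartheta=\frac12\Bigl(1-\frac pq\Bigr),
 \qquad u\in C_c^\infty(\R^2_+).
\end{equation}
No larger $\vartheta$ is possible; in particular, \eqref{eq:sobolev} fails.
Moreover, $\mathcal Q$ is critical: if $V\geq0$ is measurable and
$\mathcal Q[u]\geq\int V|u|^p\,dx$ on $C_c^\infty(\R^2_+)$, then $V=0$
almost everywhere.
\end{enumerate}
\end{theorem}

Thus every normalized extremizing sequence tends to zero in all the norms
$\|\cdot\|_{(q)}$, at an explicit rate. For the Dirichlet integral and
$\tau=2$, the analogue of \eqref{eq:sobolev} is contained in the work of
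Filippas, Tertikas, and Tidblom \cite{FTT}, where the ground state is
explicit. We know of no earlier fractional result of this kind, even for
$p=2$. We do not obtain a closed formula for $\Lambda_d$. The best stability
coefficient and the limit $s\uparrow1$, studied in \cite{DY} for $p=2$, are
not considered here.

\begin{remark}
We rely on the nonlinear ground-state method of Frank and Seiringer
\cite{FS}, in the two-sided form found by Fischer \cite{Fischer} for graphs.
The substitution $v\sg{p/2}$ is used in \cite{DK}, and null sequences are
the usual test for criticality \cite{PT}. We compare the ground state with
$U_0=x_d^{s-1/p}|X|^{-1/p}$, the product of two weights used in succession
in \cite{KS}. The main observation is that the potential of $U_0$ differs
from the Hardy potential by a compact perturbation of the angular problem.
De Giorgi's truncation method then gives $U\asymp U_0$. This comparison
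takes the place of spectral theory, and no continuity of $U$ is needed.

Homogeneous eigenfunctions of the fractional $p$-Laplacian in cones were
recently constructed by Biswas and Quaas \cite{BQ}. Their potential
$|x|^{-sp}$ is bounded on the sphere, whereas ours is critical at its
boundary. Stability for the Hardy inequality with a point singularity is
treated in \cite{BGS}.
\end{remark}

Section~\ref{sec:picone} collects pointwise inequalities.
Section~\ref{sec:reference} studies $U_0$. Theorems~\ref{thm:A},
\ref{thm:B}, and~\ref{thm:C} are proved in Sections~\ref{sec:ground},
\ref{sec:stability}, and~\ref{sec:sobolev}. From \cite{KS,DY} we use only
$\Lambda_d>0$, \eqref{eq:DY-dimension}, and \eqref{eq:DY-angular}. We also
use the fractional Sobolev, Poincar\'e, and Rellich theorems on cubes
\cite{DPV}. Constants may depend on $d,s,p,\tau$, and $q$.

\section{The Picone remainder and weak solutions}\label{sec:picone}

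Throughout the paper, $m=\max\{p,2\}$. For $A,B>0$ and $\alpha,\beta\in\R$,
put
\[
 P(\alpha,\beta)=|A\alpha-B\beta|^p
 -(A-B)\sg{p-1}(A|\alpha|^p-B|\beta|^p)
\]
and
\[
 P_1=(AB)^{p/2}|\alpha-\beta|^p,\qquad
 P_2=AB|A-B|^{p-2}\bigl|\alpha\sg{p/2}-\beta\sg{p/2}\bigr|^2.
\]
All three quantities are zero if $\alpha=\beta$. If $p<2$, $A=B$, and
$\alpha\neq\beta$, then $P_2=\infty$. Estimate \eqref{eq:two-sided} below is
the pointwise form of \cite[Theorem~3.1]{Fischer}. We include a short proof.

\begin{lemma}[Pointwise estimates]\label{lem:pointwise}
Let $M=\max\{|\alpha|,|\beta|\}$. With constants depending only on $p$,
\begin{gather}
 P\asymp AB|\alpha-\beta|^2
 \bigl(\sqrt{AB}\,|\alpha-\beta|+M|A-B|\bigr)^{p-2},\label{eq:two-sided}\\
 P\asymp P_1+P_2\quad(p\geq2),\qquad
 P\asymp\min\{P_1,P_2\}\quad(p\leq2),\label{eq:P12}\\
 P\geq c\min\{A,B\}^p\bigl|\alpha\sg{p/m}-\beta\sg{p/m}\bigr|^m.
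 \label{eq:P-lower}
\end{gather}
For every $\sigma>0$,
\begin{equation}\label{eq:P-absorb}
 P_1\leq\sigma M^p|A-B|^p+C_\sigma P.
\end{equation}
One has $P(|\alpha|,|\beta|)\leq P(\alpha,\beta)$ and, for $k\in\R$,
\begin{equation}\label{eq:lattice}
 P(\alpha\wedge k,\beta\wedge k)+P(\alpha\vee k,\beta\vee k)
 \leq P(\alpha,\beta).
\end{equation}
If $\alpha_i,\beta_i\geq0$ and $M_i=\max\{\alpha_i,\beta_i\}$, then
\begin{equation}\label{eq:product}
 P(\alpha_1\alpha_2,\beta_1\beta_2)
 \leq CM_2^pP(\alpha_1,\beta_1)+CM_1^pP(\alpha_2,\beta_2).
\end{equation}
\end{lemma}

\begin{proof}
Estimate \eqref{eq:two-sided} is clear if $A=B$ or $\alpha=\beta$. By
symmetry and homogeneity, assume $A=1>B$. Put $\gamma=(\alpha-B\beta)/(1-B)$
and $f(t)=|\gamma+t(\beta-\gamma)|^p$. Then $f(B)=|\alpha|^p$, and
\[
 \frac{P}{(1-B)^{p-1}}=(1-B)f(0)+Bf(1)-f(B)
 =\int_0^1(B\wedge t)(1-B\vee t)f''(t)\,dt.
\]
The kernel lies between $B(1-B)t(1-t)$ and $B(1-B)$. Since $p-2>-1$, the
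integrals of $|\gamma+t(\beta-\gamma)|^{p-2}$ against $dt$ and against
$t(1-t)\,dt$ are both comparable to $(|\gamma-\beta|+|\beta|)^{p-2}$. As
$\gamma-\beta=(\alpha-\beta)/(1-B)$, we obtain
\[
 P\asymp B|\alpha-\beta|^2\bigl(|\alpha-\beta|+(1-B)|\beta|\bigr)^{p-2}.
\]
The last bracket is comparable to $\sqrt B|\alpha-\beta|+(1-B)M$, because
$1\leq\sqrt B+(1-B)$, $|\alpha-\beta|\leq2M$, and
$M\leq|\beta|+|\alpha-\beta|$. This proves \eqref{eq:two-sided}.

Since $|\alpha\sg{p/2}-\beta\sg{p/2}|^2\asymp|\alpha-\beta|^2M^{p-2}$,
\eqref{eq:P12} follows. It contains \eqref{eq:P-lower} for $p\geq2$. For
$p<2$, bound the bracket in \eqref{eq:two-sided} by $3M\max\{A,B\}$. If
$P_1>\sigma M^p|A-B|^p$, the bracket is comparable to its first term, with
constants depending on $\sigma$. This gives \eqref{eq:P-absorb}.

The modulus inequality is immediate. In \eqref{eq:lattice} there is equality
unless $k$ lies between $\alpha$ and $\beta$. In that case the claim is
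\[
 |Ak-B\beta|^p+|A\alpha-Bk|^p\leq|A\alpha-B\beta|^p+|Ak-Bk|^p.
\]
The two arguments on the left lie between those on the right and have the
same sum, so convexity applies.

Finally, for nonnegative arguments, \eqref{eq:two-sided} reads
$P\asymp M^p\Theta(\sigma)$, where
\[
 \sigma=1-\frac{\min\{\alpha,\beta\}}M,\qquad
 \Theta(\sigma)=AB\sigma^2(\sqrt{AB}\,\sigma+|A-B|)^{p-2}.
\]
The function $\Theta$ is increasing and $\Theta(2\sigma)\leq2^m\Theta(\sigma)$.
For the pair of products, $M\leq M_1M_2$ and $\sigma\leq\sigma_1+\sigma_2$.
This proves \eqref{eq:product}.
\end{proof}

For functions $U>0$ and $v$, let $P_U[v](x,y)$ denote $P(v_x,v_y)$ with
$A=U_x$ and $B=U_y$. Thus
\begin{equation}\label{eq:picone}
 P_U[v]=|\delta(Uv)|^p-(\delta U)\sg{p-1}\delta(U|v|^p).
\end{equation}

Let $\mathscr W$ be the space of bounded $W^{s,p}$ functions with compact
support in $\R^d_+$. The mollifications of $u\in\mathscr W$ are supported in
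a fixed compact set and converge in $W^{s,p}$ and in every $L^q$,
$q<\infty$. Hence each inequality considered in this paper passes from
$C_c^\infty(\R^d_+)$ to $\mathscr W$.

We call a positive function $U$ \emph{admissible} if $U$ and $1/U$ are
locally bounded and $\iint_{\{x\in K\}}|\delta U|^p\,d\kappa<\infty$ for
every compact $K\subset\R^d_+$. We say that $U$ \emph{has potential}
$V\in L^\infty_{\rm loc}$ if
\begin{equation}\label{eq:weak}
 \iint(\delta U)\sg{p-1}\delta\varphi\,d\kappa=\int VU^{p-1}\varphi\,dx,
 \qquad\varphi\in C_c^\infty(\R^d_+).
\end{equation}
By H\"older's inequality, the left-hand side converges absolutely, and
\eqref{eq:weak} extends to $\varphi\in\mathscr W$. For $u\in\mathscr W$ we
may take $\varphi=|u|^p/U^{p-1}$. Then \eqref{eq:picone} gives
\begin{equation}\label{eq:representation}
 \iint|\delta u|^p\,d\kappa-\int V|u|^p\,dx=\iint P_U[u/U]\,d\kappa,
 \qquad u\in\mathscr W.
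\end{equation}

\section{Logarithmic coordinates and the reference function}
\label{sec:reference}

In this section $d=2$. Write
\[
 x=e^t(\tanh\rho,\sech\rho),\qquad y=e^{t'}(\tanh\rho',\sech\rho').
\]
Thus $\sin\theta=\sech\rho$, and angular functions are regarded as functions
of $\rho\in\R$. The hyperbolic metric is
$x_2^{-2}|dx|^2=d\rho^2+\cosh^2\rho\,dt^2$. Hence its distance $\dH$
dominates both $|\delta t|$ and $|\delta\rho|$. Put
\[
 b=s-\frac1p,\qquad U_0(x)=x_2^b|x|^{-1/p},\qquad W(\rho)=(\sech\rho)^\tau.
\]
Since $dx=x_2|x|\,dt\,d\rho$, we have
\begin{equation}\label{eq:measures}
 \frac{U_0(x)^p}{x_2^{sp}}\,dx=dt\,d\rho,\qquad
 U_0(x)^p\,d\kappa=\frac{x_2^{sp}y_2|y|}{|x-y|^{2+sp}}
 \,dt\,d\rho\,dt'\,d\rho'.
\end{equation}
The function $U_0$ is admissible, because it is smooth and
$U_0^p(1+|x|)^{-2-sp}$ is integrable.

Let $G(x,y)$ be homogeneous of degree $sp-2$, as $U_0^p$ is. The density of
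$G\,d\kappa$ then depends only on $(t-t',\rho,\rho')$. Its integral in these
three variables is
\[
 \av G=\iint_{\{1<|x|<e\}}G\,d\kappa.
\]
In particular, $\av G$ is unchanged when $x$ and $y$ are exchanged in $G$.

Let $\Omega_n$ be the set of pairs with $|\delta\rho|<n$ and
$|\delta t|<|\delta\rho|\sech\rho$. On this set $\dH\leq2|\delta\rho|$.
Therefore $y_2\asymp x_2$, $|y|\asymp|x|$, and $|x-y|\leq Cx_2|\delta\rho|$,
with constants depending on $n$. Integrating \eqref{eq:measures} in $t'$, we
find, for $f\geq0$,
\begin{equation}\label{eq:kernel-lower}
 \av{\boldsymbol1_{\Omega_n}U_0(x)^pf(\rho,\rho')}
 \geq c_n\iint_{|\rho-\rho'|<n}
 \frac{f(\rho,\rho')}{|\rho-\rho'|^{1+sp}}\,d\rho\,d\rho'.
\end{equation}

Let $\mathscr A$ be the space of bounded functions $\eta(\rho)$ which have
compact support in $\R$ and, as functions of $x$, belong to
$W^{s,p}_{\rm loc}(\R^2_+)$.

\begin{lemma}[Angular form of the equation]\label{lem:unfolding}
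Let $U=U_0h(\rho)$ be admissible and $V\in L^\infty(\R)$. If $U$ has
potential $x_2^{-sp}V(\rho)$, then
\begin{equation}\label{eq:angular-weak}
 \av{(\delta U)\sg{p-1}\delta(U_0\eta)}=\int_\R Vh^{p-1}\eta\,d\rho
\end{equation}
for all $\eta\in\mathscr A$. Conversely, if \eqref{eq:angular-weak} holds
for all $\eta\in C_c^\infty(\R)$, then $U$ has this potential.
\end{lemma}

\begin{proof}
Let $\varphi=U_0w\in\mathscr W$ and $\eta=\int w\,dt$. The left-hand side of
\eqref{eq:weak} converges absolutely, so we may integrate in $t$ with
$(t-t',\rho,\rho')$ fixed. The result is the left-hand side of
\eqref{eq:angular-weak}. The right-hand sides agree by \eqref{eq:measures}.
A smooth $\varphi$ gives a smooth $\eta$. Every $\eta\in\mathscr A$ arises
from $w=\zeta(t)\eta(\rho)$ with $\zeta\in C_c^\infty(\R)$ and
$\int\zeta=1$.
\end{proof}

Put $x_\rho=(\sinh\rho,1)$ and $\varepsilon=\sech\rho$, so that
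$\hat x_\rho=\varepsilon x_\rho$ is a unit vector. All integrals in $Z$
below are restricted to $Z_2>-1$. If $\Gamma(x,y)$ is dilation invariant,
\eqref{eq:measures} gives
\begin{equation}\label{eq:bracket-Z}
 \av{U_0(x)^p\Gamma}=\int_\R\int\Gamma(x_\rho,x_\rho+Z)
 \,\frac{dZ}{|Z|^{2+sp}}\,d\rho.
\end{equation}
Set
\[
 F_\rho(Z)=\frac{U_0(x_\rho+Z)}{U_0(x_\rho)}
 =\frac{(1+Z_2)^b}{|\hat x_\rho+\varepsilon Z|^{1/p}},\qquad
 F_\infty(Z)=(1+Z_2)^b.
\]
The distance $\dH=\dH(x_\rho,x_\rho+Z)$ does not depend on $\rho$, since
$\cosh\dH=1+|Z|^2/(2+2Z_2)$.

\begin{lemma}[Uniform tails]\label{lem:tails}
Let $0\leq\gamma<p$ and $\ell\geq0$. There are $c,C>0$ such that
\[
 \int_{|Z|>R}F_\rho^\gamma(1+\dH)^\ell\,\frac{dZ}{|Z|^{2+sp}}\leq CR^{-c},
 \qquad R\geq\tfrac12,\quad\rho\in\R\cup\{\infty\}.
\]
\end{lemma}

\begin{proof}
We claim that $\int_{|Z|<R}F_\rho^p\,dZ\leq CR^{1+sp}$ for $R\geq1$. This is
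clear for $\rho=\infty$. Otherwise
$F_\rho^p=y_2^{sp-1}|x_\rho|/|y|$, where $y=x_\rho+Z$. If
$R\leq|x_\rho|/2$, then $F_\rho^p\leq2F_\infty^p$. If $R>|x_\rho|/2$, the
integral is at most
\[
 2R\int_{|y|<3R}y_2^{sp-1}|y|^{-1}\,dy=CR^{1+sp}.
\]
Also, $\dH\leq C\log(2+R)+|\log y_2|$ on $\{|Z|<R\}$. H\"older's inequality
now gives
\[
 \int_{|Z|<R}F_\rho^\gamma(1+\dH)^\ell\,dZ
 \leq CR^{2+\gamma b}\log^\ell(2+R).
\]
Since $\gamma b<sp$, summation over dyadic shells proves the lemma.
\end{proof}

\begin{lemma}[Potential of the reference function]\label{lem:potential}
The function $U_0$ has potential $x_2^{-sp}(\mathcal D_2+V_0(\rho))$, where
$|V_0(\rho)|\leq Ce^{-\gamma_0|\rho|}$ for some $\gamma_0\in(0,\tau]$.
\end{lemma}

\begin{proof}
Put $T_\rho=(1-F_\rho)\sg{p-1}$. We first show that
\begin{equation}\label{eq:near-diagonal}
 \int_{|Z|<r_0}|T_\rho(Z)+T_\rho(-Z)|\,\frac{dZ}{|Z|^{2+sp}}
 \leq Cr_0^{p-sp},\qquad0<r_0\leq\tfrac12,
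\end{equation}
uniformly in $\rho\in\R\cup\{\infty\}$. Let $\varepsilon=0$ if
$\rho=\infty$; the case $b=\varepsilon=0$ is trivial. For $|Z|\leq1/2$,
\[
 F_\rho(Z)=1+\zeta\cdot Z+O\bigl((|b|+\varepsilon)|Z|^2\bigr),\qquad
 \zeta=(0,b)-\frac\varepsilon p\hat x_\rho.
\]
If $p\geq2$, this gives $|T_\rho(Z)+T_\rho(-Z)|\leq C|Z|^p$.

Let $p<2$. Then $|\zeta|\geq c(|b|+\varepsilon)$. This is clear if $b=0$. If
$b\neq0$, then $\zeta\to(0,b)$ as $|\rho|\to\infty$, and $\zeta$ can vanish
only if $\rho=0$ and $sp=2$, which is excluded. Now use
\[
 |(\alpha+\beta)\sg{p-1}-\alpha\sg{p-1}|\leq C|\alpha|^{p-2}|\beta|.
\]
This follows from the mean-value theorem if $|\beta|\leq|\alpha|/2$, and
from H\"older continuity otherwise. It gives
\[
 |T_\rho(Z)+T_\rho(-Z)|\leq C(|b|+\varepsilon)|\zeta\cdot Z|^{p-2}|Z|^2.
\]
The angular singularity is integrable, and \eqref{eq:near-diagonal} follows.

By \eqref{eq:near-diagonal} and Lemma~\ref{lem:tails}, the principal value
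\[
 I_\rho=2\,\mathrm{p.v.}\!\int T_\rho(Z)\,\frac{dZ}{|Z|^{2+sp}}
\]
exists uniformly in $\rho$. In \eqref{eq:weak}, remove the set
$\{|x-y|<r_0\}$, use antisymmetry and scaling, and let $r_0\downarrow0$.
This shows that $U_0$ has potential $x_2^{-sp}I_\rho$.

By \eqref{eq:near-diagonal}, $I_\infty$ may also be computed by removing the
strips $|Z_2|<r_0$. As in \cite{FSHalf}, integrate in $Z_1$, put
$\sigma=1+Z_2$, and substitute $\sigma\mapsto1/\sigma$ on $\sigma>1$. The
mismatch of the two cutoffs costs $O(r_0^{p-sp})$. Since $sp-1-b(p-1)=b$,
the result is \eqref{eq:hardy-constant}. Thus $I_\infty=\mathcal D_2$.

It remains to estimate $V_0=I_\rho-I_\infty$. Put $R=\varepsilon^{-1/2}/2$
and $\gamma=\min\{1,p-1\}/2$. For $|Z|\leq R$, we have
$|F_\rho-F_\infty|\leq C\varepsilon^{1/2}F_\infty$, and hence
$|T_\rho-T_\infty|\leq C\varepsilon^\gamma(1+F_\infty^{p-1})$. Split the
integrals at $|Z|=r_0$ and $|Z|=R$. Then \eqref{eq:near-diagonal} and
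Lemma~\ref{lem:tails} give
\[
 |V_0(\rho)|\leq C\bigl(r_0^{p-sp}+\varepsilon^\gamma r_0^{-sp}+R^{-c}\bigr).
\]
Choose $r_0=\varepsilon^{\gamma/p}/2$.
\end{proof}

\section{The ground state and the sharp representation}\label{sec:ground}

We keep $d=2$ until the proof of Theorem~\ref{thm:A}. Let
$d\nu=(\gamma_0/2)e^{-\gamma_0|\rho|}\,d\rho$. This is a probability
measure, and $(W+|V_0|)\,d\rho\leq C\,d\nu$. For $U=U_0h(\rho)$ and a
measurable function $\eta(\rho)$, put
\[
 E_U[\eta]=\av{P_U[\eta]}\in[0,\infty],\qquad E_0=E_{U_0}.
\]

\begin{lemma}[Angular compactness]\label{lem:compact}
Let $U=U_0h$ with $h\asymp1$. There is $m_*>m$ such that, whenever
$E_U[\eta]<\infty$, the function $w=\eta\sg{p/m}$ satisfies
\begin{equation}\label{eq:angular-sobolev}
 \|w-k\|_{L^{m_*}(\nu)}^m\leq CE_U[\eta],\qquad k=\int_0^1w\,d\rho.
\end{equation}
The same bound holds for any constant $k$ with $\nu(w=k)\geq1/2$. If
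$E_U[\eta_n]$ and $\|\eta_n\|_{L^p(\nu)}$ are bounded, then
$\eta_n\sg{p/m}$ has a subsequence converging in $L^m(\nu)$.
\end{lemma}

\begin{proof}
By \eqref{eq:P-lower} and \eqref{eq:kernel-lower},
\[
 \iint_{|\rho-\rho'|<2}\frac{|w(\rho)-w(\rho')|^m}{|\rho-\rho'|^{1+sp}}
 \,d\rho\,d\rho'\leq CE_U[\eta].
\]
The left-hand side controls the $W^{sp/m,m}$ seminorm on every interval of
length two, and $0<sp/m<1$. Let $k_n$ be the mean of $w$ on $(n,n+1)$. For
some $m_*>m$, the Sobolev--Poincar\'e inequality gives
\[
 \|w-k_n\|_{L^{m_*}(n,n+1)}+|k_{n+1}-k_n|\leq CE_U[\eta]^{1/m}.
\]
Hence $\|w-k_0\|_{L^{m_*}(n,n+1)}\leq C(1+|n|)E_U[\eta]^{1/m}$. Summation
against the exponential weight proves \eqref{eq:angular-sobolev}. If
$\nu(w=k)\geq1/2$, then $|k-k_0|\leq2\|w-k_0\|_{L^{m_*}(\nu)}$, which gives
the second assertion. For the last one, Rellich's theorem yields a
subsequence converging almost everywhere. It is bounded in $L^{m_*}(\nu)$
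and therefore converges in $L^m(\nu)$.
\end{proof}

\begin{proposition}[The angular minimizer]\label{prop:minimizer}
The infimum
\[
 \lambda=\inf\left\{E_0[\eta]+\int V_0|\eta|^p\,d\rho:\
 \eta\in L^p(\nu),\ \int W|\eta|^p\,d\rho=1\right\}
\]
is finite and is attained by a function $h$ with $C^{-1}\leq h\leq C$. The
function $U=U_0h$ is admissible and has potential
$x_2^{-sp}(\mathcal D_2+\lambda W)$.
\end{proposition}

\begin{proof}
\noindent\emph{Step 1: existence.}
Constants have finite energy, so $\lambda<\infty$. By the modulus
inequality, there is a minimizing sequence $h_n\geq0$. It satisfies
$E_0[h_n]\leq C+C\|h_n\|_{L^p(\nu)}^p$. Suppose that
$\|h_n\|_{L^p(\nu)}\to\infty$ along a subsequence. By
Lemma~\ref{lem:compact}, a further subsequence of
$h_n^p/\|h_n\|_{L^p(\nu)}^p$ converges in $L^1(\nu)$. Its limit $f\geq0$
satisfies $\int f\,d\nu=1$ and $\int Wf\,d\rho=0$, which is impossible. Thus
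$h_n$ is bounded. Lemma~\ref{lem:compact} and Fatou's lemma give a minimizer
$h\geq0$, and $\lambda$ is finite.

Put $V_1=\lambda W-V_0$ and
$\mathcal F[\eta]=E_0[\eta]-\int V_1|\eta|^p\,d\rho$. Then
$\mathcal F\geq0$ on $L^p(\nu)$ and $\mathcal F[h]=0$. For a constant $k>0$,
let
\[
 \Delta_k=P_{U_0}[h]-P_{U_0}[h\wedge k]-P_{U_0}[h\vee k].
\]
This is nonnegative by \eqref{eq:lattice}. Since
$(h\wedge k)^p+(h\vee k)^p=h^p+k^p$,
\begin{equation}\label{eq:three-terms}
 \av{\Delta_k}+\mathcal F[h\wedge k]+\mathcal F[h\vee k]
 =\mathcal F[k]=-k^p\int V_1\,d\rho.
\end{equation}
Each of the three terms on the left is therefore at most $\mathcal F[k]$.

\smallskip
\noindent\emph{Step 2: positivity.}
Suppose that $h_x=0$ and $0<k<h_y$. With $A=U_0(x)$ and $B=U_0(y)$,
\[
 \Delta_k=(Bh_y)^p-|Bh_y-Ak|^p+k^p(|A-B|^p-B^p).
\]
Thus $\Delta_k/k\to pA(Bh_y)^{p-1}>0$ as $k\downarrow0$. On the other hand,
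$\av{\Delta_k}/k\leq Ck^{p-1}\to0$. By Fatou's lemma, such pairs form a null
set. Since $h\neq0$, we have $h>0$ almost everywhere.

\smallskip
\noindent\emph{Step 3: two-sided bounds.}
The other two terms in \eqref{eq:three-terms} give
\begin{equation}\label{eq:level-energy}
 E_0[h\vee k]\leq C\int_{\{h>k\}}h^p\,d\nu,\qquad
 E_0[h\wedge k]\leq Ck^p\nu(h<k).
\end{equation}
Put $w=h^{p/m}$. We use the elementary fact that
\begin{equation}\label{eq:iteration}
 Y_{n+1}\leq C2^{m_*n}Y_n^{m_*/m}
\end{equation}
implies $Y_n\to0$ if $Y_0$ is small in terms of $C$, $m$, and $m_*$.

First take $k\geq1$ with $\nu(w>k)\leq1/2$. Put $k_n=k(2-2^{-n})$ and
$Y_n=\int_{\{w>k_n\}}w^m\,d\nu$. Lemma~\ref{lem:compact} and
\eqref{eq:level-energy}, at the level $k_n^{m/p}$, give
\[
 \|(w-k_n)_+\|_{L^{m_*}(\nu)}^m\leq CY_n.
\]
On $\{w>k_{n+1}\}$ we have $w^m\leq w^{m_*}$ and $w\leq2^{n+2}(w-k_n)$.
Hence \eqref{eq:iteration} holds with $C$ independent of $k$. Since
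$Y_0\to0$ as $k\to\infty$, it follows that $w\leq2k$ for large $k$.

Next take $k>0$ with $\nu(w<2k)\leq1/2$. Put $k_n=k(1+2^{-n})$ and
$Y_n=\nu(w<k_n)$. In the same way,
\[
 (2^{-n-1}k)^{m_*}Y_{n+1}\leq\int(k_n-w)_+^{m_*}\,d\nu
 \leq C(k^mY_n)^{m_*/m}.
\]
Again \eqref{eq:iteration} holds with $C$ independent of $k$. By Step~2,
$Y_0\to0$ as $k\downarrow0$. Thus $w\geq k$ for small $k$.

\smallskip
\noindent\emph{Step 4: the equation.}
Since $h$ is bounded,
\begin{equation}\label{eq:delta-U}
 |\delta U|\leq C|\delta U_0|+\sqrt{U_0(x)U_0(y)}\,|\delta h|.
\end{equation}
By \eqref{eq:P-absorb}, $|\delta U|^p\leq C(|\delta U_0|^p+P_{U_0}[h])$.
Hence $U$ is admissible.

Let $\eta\in C_c^\infty(\R)$ and $\sigma\in\R$. Then
$\zeta_\sigma=|h+\sigma\eta|^p-h^p$ belongs to $\mathscr A$.
Lemmas~\ref{lem:unfolding} and~\ref{lem:potential} give
\[
 \av{(\delta U_0)\sg{p-1}\delta(U_0\zeta_\sigma)}
 =\int(\mathcal D_2+V_0)\zeta_\sigma\,d\rho.
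\]
Together with \eqref{eq:picone}, this yields
\[
 0\leq\mathcal F[h+\sigma\eta]-\mathcal F[h]
 =\av{|\delta(U+\sigma U_0\eta)|^p-|\delta U|^p}
 -\int(\mathcal D_2+\lambda W)\zeta_\sigma\,d\rho.
\]
Only pairs with $\rho$ or $\rho'$ in $\operatorname{supp}\eta$ contribute to
the bracket. On those pairs, $|\delta U|^p+|\delta(U_0\eta)|^p$ has finite
bracket by admissibility and symmetry. We may therefore differentiate at
$\sigma=0$. The result is \eqref{eq:angular-weak} with
$V=\mathcal D_2+\lambda W$, and Lemma~\ref{lem:unfolding} applies.
\end{proof}

From now on, $h$ and $U$ are the functions of
Proposition~\ref{prop:minimizer}. Put $\Pi=U_xU_y|\delta U|^{p-2}$. Fix
$\chi\in C_c^\infty(-2,2)$ such that $0\leq\chi\leq1$, $\chi=1$ on $[-1,1]$,
and $\chi^{p/2}$ is Lipschitz. Let $\eta_N(\rho)=\chi(\rho/N)$.

\begin{lemma}[Moment bounds]\label{lem:moments}
For every $\ell\geq p$,
\begin{equation}\label{eq:radial-moments}
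 \av{|\delta t|^\ell(U_xU_y)^{p/2}}<\infty,\qquad
 \av{|\delta t|^2\Pi}<\infty.
\end{equation}
As $N\to\infty$, one has $E_U[\eta_N]\to0$. If $p>2$, then also
$\av{|\delta\eta_N|^2\Pi}\to0$.
\end{lemma}

\begin{proof}
Let either $\Gamma_\rho=F_\rho^{p/2}$ and $\ell\geq p$, or $p>2$,
$\Gamma_\rho=F_\rho|1-F_\rho|^{p-2}$, and $\ell=2$. In both cases
$\Gamma_\rho|Z|^\ell\leq C|Z|^p$ for $|Z|\leq1/2$, and
$\Gamma_\rho\leq1+F_\rho^\gamma$ for some $\gamma<p$. We claim that
\begin{equation}\label{eq:Z-moments}
 \int\Gamma_\rho\,\dH^\ell\,\frac{dZ}{|Z|^{2+sp}}\leq C,\qquad
 \int\Gamma_\rho|\delta t|^\ell\,\frac{dZ}{|Z|^{2+sp}}\leq C\varepsilon^c.
\end{equation}
The first bound follows from Lemma~\ref{lem:tails}. For the second, note
that
\[
 |\delta t|=\bigl|\log|\hat x_\rho+\varepsilon Z|\bigr|
 \leq2\varepsilon^{1/2}\min\{|Z|,1\}
 \quad\text{if }|Z|\leq\varepsilon^{-1/2}/2.
\]
On the complement, use $|\delta t|\leq\dH$ and Lemma~\ref{lem:tails}.

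Now $|\delta\eta_N|\leq C\dH/N$, and $\delta\eta_N=0$ unless $|\rho|<2N$ or
$|\rho'|<2N$. Since $U\asymp U_0$, \eqref{eq:bracket-Z} and
\eqref{eq:Z-moments} give the first bound in \eqref{eq:radial-moments} and
\begin{equation}\label{eq:angular-cutoff}
 \av{|\delta\eta_N|^p(U_xU_y)^{p/2}}\leq CN^{1-p}.
\end{equation}
For $p\leq2$, \eqref{eq:P12} shows that $E_U[\eta_N]\to0$. This settles the
case $p=2$.

Let $p>2$ and $\Pi_0=U_0(x)U_0(y)|\delta U_0|^{p-2}$. The same argument gives
$\av{|\delta t|^2\Pi_0}<\infty$ and $\av{|\delta\eta_N|^2\Pi_0}\leq C/N$.
For $f=t$ or $f=\eta_N$, \eqref{eq:delta-U}, H\"older's inequality, and
\eqref{eq:P12} yield
\[
 \av{|\delta f|^2\Pi}\leq C\av{|\delta f|^2\Pi_0}
 +C\av{|\delta f|^p(U_xU_y)^{p/2}}^{2/p}E_0[h]^{1-2/p}.
\]
This proves both assertions on $\Pi$. Since
$|\delta(\eta_N^{p/2})|\leq C|\delta\eta_N|$, \eqref{eq:P12} and
\eqref{eq:angular-cutoff} give $E_U[\eta_N]\to0$.

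It remains to bound $\av{|\delta t|^2\Pi}$ for $p<2$. Fix $x$ and $\rho'$.
Divide the $t'$-axis at the points where $|\delta t|$ is a positive integer
or a negative power of two. On each resulting interval $J$, the quantities
$|\delta t|$, $U_y$, and the density in \eqref{eq:measures} vary by bounded
factors, and $|J|\asymp\min\{|\delta t|,1\}$. Moreover,
\[
 \int_J|U_x-U_y|^{p-2}\,dt'\leq C|J|^{p-1}\max\{U_x,\sup\nolimits_JU_y\}^{p-2}.
\]
This is clear if $U_x\geq2\sup_JU_y$. Otherwise use $U_y$ as the variable of
integration; it is a multiple of $e^{(s-2/p)t'}$, and $sp\neq2$. Summing
over $J$ and using $\max\{U_x,U_y\}\geq\sqrt{U_xU_y}$, we obtain
\[
 \av{|\delta t|^2\Pi}
 \leq C\av{(|\delta t|^p+|\delta t|^2)(U_xU_y)^{p/2}}<\infty.\qedhere
\]
\end{proof}

\begin{lemma}[A null sequence]\label{lem:null}
For every $L\geq1$, there is $N\geq L$ such that
$u_L=U\chi(t/L)\eta_N(\rho)\in\mathscr W$ satisfies
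\[
 \iint P_U[u_L/U]\,d\kappa\leq\frac CL,\qquad\mathcal R[u_L]\asymp L.
\]
\end{lemma}

\begin{proof}
Put $\chi_L(t)=\chi(t/L)$. By \eqref{eq:product},
\[
 \iint P_U[u_L/U]\,d\kappa\leq C\iint P_U[\chi_L]\,d\kappa+CLE_U[\eta_N].
\]
Choose $N\geq L$ with $E_U[\eta_N]\leq L^{-2}$. For $\chi_L$, integrate
$P_1$ and $P_2$ in $t$ with $t-t'$ fixed. Their integrals are at most
\[
 \|\chi_L'\|_p^p\av{|\delta t|^p(U_xU_y)^{p/2}}\leq CL^{1-p},\qquad
 \|(\chi_L^{p/2})'\|_2^2\av{|\delta t|^2\Pi}\leq CL^{-1},
\]
respectively. By \eqref{eq:P12}, the first bound is needed only for
$p\geq2$. This proves the energy estimate. Finally,
$\mathcal R[u_L]=\|\chi_L\|_p^p\int Wh^p\eta_N^p\,d\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $\phi=(\sin\theta)^{s-1/p}h$. Then $U=r^{s-2/p}\phi$,
$d\mu=Wh^p\,d\rho$, and $\|\phi\|_*=1$. Part~(1) follows from
Proposition~\ref{prop:minimizer}.

For $d=2$, \eqref{eq:representation} gives
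\[
 \mathcal H[u]-\lambda\mathcal R[u]=\iint P_U[u/U]\,d\kappa\geq0,
 \qquad u\in\mathscr W.
\]
Hence $\Lambda_2\geq\lambda$, and Lemma~\ref{lem:null} gives equality.

For $d\geq3$, regard $U$ as a function of $x=(z,X)$ which does not depend on
$z$. Integration of $|x-y|^{-d-sp}$ in one transverse variable gives
$A_d|X-Y|^{-2-sp}$. Thus $U$ is admissible. The left-hand side of
\eqref{eq:full-equation} equals $A_d$ times the planar expression with the
test function $\int\varphi\,dz$. Now \eqref{eq:DY-dimension} proves
\eqref{eq:full-equation}. Together with \eqref{eq:representation} and
\eqref{eq:two-sided}, this proves part~(3).

Let $\psi_n$ be as in part~(2), and put $f_n=\psi_n/\phi$. Apply
\eqref{eq:angular-weak} with $\eta=h|f_n|^p\in\mathscr A$. By
\eqref{eq:picone},
\[
 E_U[f_n]=\mathcal B[\psi_n]-\Lambda_2\|\psi_n\|_*^p\longrightarrow0.
\]
The functions $w_n=f_n\sg{p/m}$ have norm one in $L^m(\mu)$, and
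$\mu\leq C\nu$. By Lemma~\ref{lem:compact}, there are constants $k_n$ with
$\|w_n-k_n\|_{L^m(\mu)}\to0$. Hence $|k_n|\to1$. After changes of sign,
$w_n\to1$ in $L^m(\mu)$. Since $|f_n-1|^p\leq C(|w_n-1|^p+|w_n-1|^m)$, we
obtain $\|\psi_n-\phi\|_*=\|f_n-1\|_{L^p(\mu)}\to0$.

In part~(4), Fatou's lemma gives $\iint P_U[u/U]\,d\kappa=0$ and
$\mathcal R[u]\leq1$. By \eqref{eq:two-sided}, $u$ is a constant multiple of
$U$. Since $\mathcal R[U]=\infty$, the constant is zero.
\end{proof}

\section{Quantitative stability in the half-plane}\label{sec:stability}

Let $d=2$. Put
\[
 j=\begin{cases}\min\{U_x,U_y\}^p,&p\leq2,\\ \Pi,&p>2,\end{cases}
 \qquad\mathcal J[f]=\iint j\,|\delta f|^2\,d\kappa.
\]
For $g=(u/U)\sg{p/2}$, Lemma~\ref{lem:pointwise} and
\eqref{eq:sharp-representation} give
\begin{equation}\label{eq:quadratic-lower}
 \mathcal J[g]\leq C\mathcal Q[u].
\end{equation}
Also, $\av{j|\delta t|^2}<\infty$ by \eqref{eq:radial-moments}. For $p>2$,
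the weight $j$ degenerates where $U_x=U_y$. We therefore use jumps so long
that the comparison $U\asymp U_0$ separates these two values. When $sp=1$,
the function $U_0$ is radial, and we need the equation as well.

\begin{lemma}[Angular Hardy inequality]\label{lem:angular-hardy}
There is $N\geq1$ such that
\begin{equation}\label{eq:angular-hardy}
 \int_\R WG^2\,d\rho\leq C\av{j|\delta G|^2}+C\int_{-N}^NG^2\,d\rho
\end{equation}
for every bounded function $G(\rho)\geq0$. If $p>2$, we assume here that
$G\in W^{s,p}_{\rm loc}(\R^2_+)$.
\end{lemma}

\begin{proof}
\noindent\emph{Case 1: $p\leq2$ or $sp\neq1$.}
Let $n\geq N\geq2$ be integers and $J_n=(n,n+1)$. Consider pairs in
$\Omega_{N+1}$ with $\rho\in J_n$ and $\rho'\in J_{n-N}$. They satisfy
$|\delta t|\leq\rho\sech\rho\leq1$. Hence $|\log(U_y/U_x)-bN|\leq C$, with
$C$ independent of $n$ and $N$. If $p>2$, then $b\neq0$, and we fix $N$ so
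large that $|\log(U_y/U_x)|\geq1$. If $p\leq2$, take $N=2$. In both cases
$j\geq cU_0(x)^p$ on these pairs. By \eqref{eq:kernel-lower},
\[
 \bigl|\|G\|_{L^2(J_n)}-\|G\|_{L^2(J_{n-N})}\bigr|^2
 \leq\int_{J_n}\int_{J_{n-N}}|\delta G|^2\,d\rho'\,d\rho
 \leq C\av{j|\delta G|^2}.
\]
It follows that
$\|G\|_{L^2(J_n)}\leq\|G\|_{L^2(0,N)}+Cn\av{j|\delta G|^2}^{1/2}$. Square
this bound and sum it against $e^{-\tau n}$. The negative half-line is
treated in the same way.

\smallskip
\noindent\emph{Case 2: $p>2$ and $sp=1$.}
Here $U_0=|x|^{-1/p}$ and $\mathcal D_2=0$. By Lemma~\ref{lem:moments}, we
may replace $G$ by $G\eta_n$ and let $n\to\infty$. Thus assume
$G\in\mathscr A$. Put $H=2\sup h$ and $\Psi=HU_0-U$, so that
$\Psi\asymp U_0$. Since $\Lambda_2>0$, \eqref{eq:angular-weak} with
$\eta=(H-h)G^2$ gives
\begin{equation}\label{eq:borderline}
 c\int WG^2\,d\rho\leq\av{(\delta U)\sg{p-1}\delta(\Psi G^2)}.
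\end{equation}

If $|\delta t|>1$, we bound the integrand by
$CU_0(x)^pG_x^2+CU_0(y)^pG_y^2$. In \eqref{eq:bracket-Z}, these pairs have
$|Z|\geq c/\varepsilon$. Their contribution is therefore at most
$C\int G^2\sech\rho\,d\rho$.

If $|\delta t|\leq1$, then $U_x\asymp U_y$. Let a bar denote the mean of the
values at $x$ and $y$. We have
$\delta(\Psi G^2)=\overline{G^2}\,\delta\Psi+\overline\Psi\,\delta(G^2)$.
Young's inequality gives
\[
 \begin{split}
 (\delta U)\sg{p-1}\delta\Psi&\leq-\tfrac12|\delta U|^p+C|\delta U_0|^p,\\
 |\delta U|^{p-1}\overline\Psi\,|\delta(G^2)|
 &\leq\tfrac12|\delta U|^p\,\overline{G^2}+Cj|\delta G|^2.
 \end{split}
\]
Thus the integrand is at most
$Cj|\delta G|^2+C\overline{G^2}|\delta U_0|^p$. In \eqref{eq:bracket-Z} we
now have $|Z|\leq C/\varepsilon$ and
$|\delta U_0|\leq C\varepsilon|Z|U_0(x)$. Since
$\int_{|Z|<C/\varepsilon}\varepsilon^p|Z|^{p-3}\,dZ\leq C\varepsilon$,
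\eqref{eq:borderline} yields
\[
 \int WG^2\,d\rho\leq C\av{j|\delta G|^2}+C\int G^2\sech\rho\,d\rho.
\]

To bound the last term, consider pairs with $|\rho'|<1$ and $n<t'-t<n+1$.
Fix $n$ so large that $U_y\leq U_x/2$ on this set. Then $j\geq cU_0(x)^p$,
and the density in \eqref{eq:measures} is comparable to $\sech\rho$. Hence
\[
 \int_\R\int_{-1}^1|G(\rho)-G(\rho')|^2\sech\rho\,d\rho'\,d\rho
 \leq C\av{j|\delta G|^2}.
\]
This proves \eqref{eq:angular-hardy} with $N=1$.
\end{proof}

\begin{proposition}[Radial approximation]\label{prop:radial}
Let $u\in C_c^\infty(\R^2_+)$ and $g=(u/U)\sg{p/2}$. There is
$a_0\in C_c^\infty(\R)$ such that
\[
 \iint|g-a_0(t)|^2\,d\mu\,dt+\|a_0'\|_2^2\leq C\mathcal Q[u],\qquad
 \|a_0\|_2^2\leq C\mathcal R[u].
\]
\end{proposition}

\begin{proof}
Take $N$ from Lemma~\ref{lem:angular-hardy}, and let
$K=[-2,2]\times[-N,N]$ in the $(t,\rho)$-plane. The function
\[
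 \log U_0=(s-2/p)t-(s-1/p)\log\cosh\rho
\]
is Lipschitz and unbounded. Hence there is a unit square $K'$ such that
$|\log(U_y/U_x)|\geq1$ on $K\times K'$. On this product, $j\,d\kappa$
dominates a positive multiple of Lebesgue measure. Comparing two points of
$K$ through a point of $K'$, we obtain
\[
 \iint_{K\times K}|\delta g|^2\,dt\,d\rho\,dt'\,d\rho'
 \leq C\iint_{K\times K'}j|\delta g|^2\,d\kappa.
\]
The measure $j\,d\kappa$ is invariant under simultaneous translation of $t$
and $t'$. Summation over integer translates gives
\begin{equation}\label{eq:boxes}
 \iint_{\{|\delta t|<1,\ |\rho|<N,\ |\rho'|<N\}}
 |\delta g|^2\,dt\,d\rho\,dt'\,d\rho'\leq C\mathcal J[g].
\end{equation}

Choose $\zeta\in C_c^\infty(-1,1)$ with $\int\zeta=1$, and set
\[
 a_0(t)=\int_0^1\int_\R\zeta(t-t')g(t',\rho')\,dt'\,d\rho',\qquad
 G(\rho)=\|g(\cdot,\rho)-a_0\|_{L^2(\R)}.
\]
Young's inequality gives $\|a_0\|_2^2\leq C\mathcal R[u]$. Since
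$\int\zeta=1$ and $\int\zeta'=0$, both $g-a_0$ and $a_0'$ are integrals of
the differences in \eqref{eq:boxes}. Thus
\[
 \int_{-N}^NG^2\,d\rho+\|a_0'\|_2^2\leq C\mathcal J[g].
\]
As in the angular reduction of \cite{DY}, apply the reverse triangle
inequality in $t$. It gives
\[
 \av{j|\delta G|^2}\leq\mathcal J[g-a_0]
 \leq2\mathcal J[g]+2\|a_0'\|_2^2\av{j|\delta t|^2}\leq C\mathcal J[g].
\]
The function $G$ is bounded. If $p>2$, then $g$ is the product of
$h^{-p/2}$ and a compactly supported Lipschitz function. Hence
$|\delta G|\leq C_u(|\delta h|+|\delta\rho|)$, and
$G\in W^{s,p}_{\rm loc}$. Lemma~\ref{lem:angular-hardy} and
\eqref{eq:quadratic-lower} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Since $a(t)$ is the $\mu$-mean of $g(t,\cdot)$,
\[
 \iint|g-a|^2\,d\mu\,dt+\|a-a_0\|_2^2=\iint|g-a_0|^2\,d\mu\,dt.
\]
By Plancherel's theorem, the second term in \eqref{eq:distance} is at most
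$2\|a_0'\|_2^2+2\|a-a_0\|_2^2$. Proposition~\ref{prop:radial} now gives
\eqref{eq:stability}.

For the functions $u_L$ of Lemma~\ref{lem:null}, we have
$a(t)=c_L\chi(t/L)^{p/2}$ with $c_L\to1$. By scaling,
\[
 \int\min\{|\xi|^\alpha,1\}|\widehat a|^2\,d\xi\geq cL^{1-\alpha},
 \qquad0<\alpha\leq2.
\]
Since $\mathcal Q[u_L]\leq C/L$, the multiplier cannot have an exponent
$\alpha<2$. After the normalization $\mathcal R=1$, the deficit is at most
$CL^{-2}$ and the distance is at least $cL^{-1}$. This proves the last
assertion. Mollification transfers both counterexamples to
$C_c^\infty(\R^2_+)$.
\end{proof}

\section{Sobolev remainders and the role of the dimension}
\label{sec:sobolev}

Let $d\geq2$, and let $q$ satisfy \eqref{eq:q-range}. Fix
$u\in C_c^\infty(\R^d_+)$, and put
\[
 v=u/U,\qquad w=v\sg{p/m},\qquad\beta=q/p>1.
\]
We combine a local estimate with the classical method of chaining Whitney
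cubes.

The cubes $S=I\times[\ell,2\ell)$, where $I\subset\R^{d-1}$ is a dyadic cube
of side $\ell=\ell_S$, partition $\R^d_+$. Let $S^n$ be the cube built on the
$n$th dyadic ancestor of $I$, with $S^0=S$. Let $S^*$ be the interior of
$3I\times(\ell/2,4\ell)$. It contains $\overline S$ and, up to a null set,
$S^1$. The sets $S^*$ have bounded overlap. Put
\[
 r_S=\ell+\inf_I|x_{d-1}|,\qquad\mathfrak m_S=\frac{\ell^{d-1}}{r_S},\qquad
 w_S=\fint_Sw\,dx,\qquad\mathcal E_S=\iint_{S^*\times S^*}P_U[v]\,d\kappa.
\]
Theorem~\ref{thm:A} gives
\begin{equation}\label{eq:cube-data}
 U^p\asymp\ell^{sp-d}\mathfrak m_S\quad\text{on }S^*,\qquad
 \sum_S\mathcal E_S\leq C\mathcal Q[u].
\end{equation}

\begin{lemma}[Local estimate]\label{lem:local}
For every $S$,
\begin{gather}
 \mathfrak m_S|w_S-w_{S^1}|^m\leq C\mathcal E_S,\label{eq:parent}\\
 \int_Sx_d^{q(d-sp)/p-d}|u|^q\,dx
 \leq C\bigl(\mathcal E_S+\mathfrak m_S|w_S|^m\bigr)^\beta.
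 \label{eq:local-sobolev}
\end{gather}
\end{lemma}

\begin{proof}
The left-hand side of \eqref{eq:local-sobolev} is comparable to
$\mathfrak m_S^\beta\fint_S|v|^q$. Dilate so that $\ell=1$, and divide $U$
by a constant so that $U\asymp1$ on $S^*$. By \eqref{eq:cube-data}, the
local energy becomes $\mathcal E\asymp\mathcal E_S/\mathfrak m_S$. The
potential of $U$ remains nonnegative.

By \eqref{eq:P-lower} and Jensen's inequality,
$\int_{S^*}|w-w_S|^m\leq C\mathcal E$. This proves \eqref{eq:parent} and
$\int_{S^*}|v|^p\leq C(\mathcal E+|w_S|^m)$. In view of the embedding
$W^{s,p}(S)\subset L^q(S)$, it suffices to show that
\begin{equation}\label{eq:local-energy}
 \iint_{S\times S}\bigl|\delta|v|\bigr|^p\,d\kappa
 \leq C\mathcal E+C\int_{S^*}|v|^p\,dx.
\end{equation}
For $p\geq2$, this follows from \eqref{eq:P12}.

For $p<2$, we use a variant of the logarithmic estimate for supersolutions;
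compare \cite{DKP}. Choose $\zeta\in C_c^\infty(S^*)$ with
$0\leq\zeta\leq1$ and $\zeta=1$ on $S$, the same up to translation for all
$S$. Put $f=\zeta|v|$, $M=\max\{f_x,f_y\}$, and $H=\sup_{S^*}U$. The
function $\varphi=(H-U)f^p\in\mathscr W$ is nonnegative. Hence
$\iint(\delta U)\sg{p-1}\delta\varphi\,d\kappa\geq0$.

If $y\notin S^*$, the integrand is at most $U_x^{p-1}\varphi_x$. Pairs with
one point outside $S^*$ therefore contribute at most $C\|f\|_p^p$. On
$S^*\times S^*$,
\[
 \begin{split}
 (\delta U)\sg{p-1}\delta\varphi
 &=-\overline{f^p}\,|\delta U|^p
 +(H-\overline U)(\delta U)\sg{p-1}\delta(f^p)\\
 &\leq-\tfrac12M^p|\delta U|^p+C(M|\delta U|)^{p-1}|\delta f|.
 \end{split}
\]
Young's inequality gives
\[
 \iint_{S^*\times S^*}M^p|\delta U|^p\,d\kappa
 \leq C\iint_{S^*\times S^*}|\delta f|^p\,d\kappa+C\|f\|_p^p<\infty.
\]
Insert this in \eqref{eq:P-absorb} and take $\sigma$ small. We obtain
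\[
 \iint_{S^*\times S^*}|\delta f|^p\,d\kappa
 \leq C\iint_{S^*\times S^*}P_U[f]\,d\kappa+C\|f\|_p^p.
\]
Finally, \eqref{eq:product}, the modulus inequality, and \eqref{eq:P12} give
\[
 P_U[f]\leq CP_U[v]+C(|v_x|^p+|v_y|^p)|x-y|^p
 \quad\text{on }S^*\times S^*.
\]
This proves \eqref{eq:local-energy}.
\end{proof}

We call $S$ \emph{central} if $r_S=\ell_S$, that is, if $\overline I$ meets
the hyperplane $x_{d-1}=0$. Every cube has a central ancestor, and all
ancestors of a central cube are central. The next count separates $d=2$ from
$d\geq3$.

\begin{lemma}[Mass of the descendants]\label{lem:descendants}
For every cube $T$ and every $n\geq0$,
\[
 \sum_{S:\,S^n=T}\left(\frac{\mathfrak m_S}{\mathfrak m_T}\right)^\beta
 \leq C\begin{cases}
 2^{-n(d-2)(\beta-1)},&T\text{ central},\\
 2^{-n(d-1)(\beta-1)},&T\text{ not central}.
 \end{cases}
\]
\end{lemma}

\begin{proof}
The sum has $2^{n(d-1)}$ terms. If $T$ is not central, then
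$r_S\geq r_T/2$, so $\mathfrak m_S/\mathfrak m_T\leq2\cdot2^{-n(d-1)}$. If
$T$ is central, then $r_S=i\ell_S$ with $1\leq i\leq2^n$, and each value of
$i$ occurs $2^{n(d-2)}$ times. In this case
$\mathfrak m_S/\mathfrak m_T=2^{-n(d-2)}/i$, and $\sum_ii^{-\beta}<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
\noindent\emph{Step 1: chaining.}
If $d\geq3$, put $k_S=0$. If $d=2$, put $k_S=w_{T(S)}$, where $T(S)$ is the
first central cube among $S^0,S^1,\ldots$. Since $u$ has compact support,
$w_{S^n}=0$ for large $n$. Telescoping \eqref{eq:parent} gives
\[
 \mathfrak m_S^{1/m}|w_S-k_S|
 \leq C\sum_n\left(\frac{\mathfrak m_S}{\mathfrak m_{S^n}}
 \,\mathcal E_{S^n}\right)^{1/m}.
\]
For $d=2$, only those $n$ occur for which $S^n$ is not central. In both
cases, Lemma~\ref{lem:descendants} provides the factor $2^{-n(\beta-1)}$.
Minkowski's inequality in $\ell^{m\beta}$ yields
\[
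 \left(\sum_S\bigl(\mathfrak m_S|w_S-k_S|^m\bigr)^\beta\right)^{\frac1{m\beta}}
 \leq C\sum_{n\geq0}
 \left(2^{-n(\beta-1)}\sum_T\mathcal E_T^\beta\right)^{\frac1{m\beta}}
 \leq C\mathcal Q[u]^{1/m}.
\]
Summing \eqref{eq:local-sobolev}, we conclude that
\begin{equation}\label{eq:chained}
 \|u\|_{(q)}^q\leq C\mathcal Q[u]^\beta
 +C\sum_S\mathfrak m_S^\beta|k_S|^{m\beta}.
\end{equation}

\smallskip
\noindent\emph{Step 2: the case $d\geq3$.}
Here \eqref{eq:chained} is \eqref{eq:sobolev}. Since
$\mathcal R[u]\leq\|u\|_{(p)}^p$, the same inequality with $q=p$ would
contradict the definition of $\Lambda_d$. Exponents with $q(d-sp)>dp$ are
excluded by concentrating a fixed test function at an interior point.

\smallskip
\noindent\emph{Step 3: the planar inequality.}
Let $d=2$, and let $T$ be central. Then $\mathfrak m_T=1$. The cubes with
$T(S)=T$ are $T$ itself, its noncentral child, and the descendants of that
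child. By Lemma~\ref{lem:descendants},
$\sum_{T(S)=T}\mathfrak m_S^\beta\leq C$.

On $T$ we have $|\rho|<1$, $t\in J_T=[\log\ell_T,\log\ell_T+1]$, and
$dx/|T|\asymp dt\,d\rho$. With $a_0$ from Proposition~\ref{prop:radial},
\[
 |w_T|^m\leq\fint_Tg^2\,dx
 \leq C\int_{J_T}\int|g-a_0|^2\,d\mu\,dt+C\int_{J_T}a_0^2\,dt.
\]
There are two central cubes of each size, so the intervals $J_T$ have
bounded overlap. Hence \eqref{eq:chained} gives
\[
 \|u\|_{(q)}^q\leq C\mathcal Q[u]^\beta+C\int_\R|a_0|^{2\beta}\,dt.
\]
Since $\|a_0\|_\infty^2\leq\|a_0\|_2\|a_0'\|_2$, the last integral is at
most $C\mathcal Q[u]^{(\beta-1)/2}\mathcal R[u]^{(\beta+1)/2}$. Both
$\mathcal Q[u]$ and $\Lambda_2\mathcal R[u]$ are bounded by $\mathcal H[u]$,
and $(\beta-1)/(2\beta)=\vartheta$. This proves \eqref{eq:planar-sobolev}.

\smallskip
\noindent\emph{Step 4: optimality and criticality.}
The functions of Lemma~\ref{lem:null} satisfy $\mathcal Q[u_L]\leq C/L$ and
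$\mathcal H[u_L]\asymp L$. They equal $U$ on $\{|t|<L,\ |\rho|<L\}$. The
measure $x_2^{q(2-sp)/p-2}U^q\,dx$ is dilation invariant, so
$\|u_L\|_{(q)}^q\geq cL$. If \eqref{eq:planar-sobolev} holds with an
exponent $\vartheta'>0$, then $L^{1-2\vartheta'}\geq cL^{p/q}$ for all
$L\geq1$. Thus $\vartheta'\leq\vartheta$.

Finally, let $V$ be as in the statement. By mollification and Fatou's lemma,
\[
 \int_{\{|t|<L,\ |\rho|<L\}}VU^p\,dx\leq\mathcal Q[u_L]\leq\frac CL.
\]
Letting $L\to\infty$ shows that $V=0$ almost everywhere.
\end{proof}

\end{document}
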